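\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\spa}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Minimal submanifolds with nullity in Euclidean space:\\
optimal rank and limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\colon M^m\to\R^n$ be a minimal isometric immersion whose index of relative
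nullity is at least $m-3$. For complete $M^m$, we show that $f$ is a cylinder if the
Omori-Yau maximum principle holds, as was known for index at least $m-2$, and also if
the limit set of $f$ has zero $(m-1)$-dimensional Hausdorff measure. Without
completeness, $f$ is part of a cylinder or of a cone provided that its limit set has zero
$(m-2)$-dimensional measure. Examples show that none of the numbers $m-3$, $m-1$ and
$m-2$ in these statements can be improved.
\end{abstract}

\section{Introduction}

Let $f\colon M^m\to\R^n$, $m\geq 3$, be an isometric immersion of a connected manifold.
Its index of relative nullity $\nu(x)$ is the dimension of the kernel of the second
fundamental form at $x$. We write $\nu_0$ for the least value of $\nu$ and call $m-\nu_0$
the \emph{rank} of $f$. Where $\nu=\nu_0$, the submanifold is foliated by pieces of
$\nu_0$-dimensional affine subspaces, and the cylinder problem asks when these subspaces
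have to be parallel. For complete $M^m$ the desired conclusion is that $f$ is a
\emph{$\nu_0$-cylinder}, that is, $M^m=M_0\times\R^{\nu_0}$ and $f=f_0\times\mathrm{id}$.

Hartman \cite{har} settled the problem under a nonnegativity assumption on the curvature,
which no minimal submanifold other than an affine subspace satisfies. For minimal
submanifolds, most of the work concerns rank two. Dajczer and Gromoll \cite{dg} and
Dajczer and Florit \cite{df} reduced that case to dimension three. Hypersurfaces with
scalar curvature bounded from below were treated in \cite{hsv} and \cite{sav}. Then
Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{dksv} proved, in any codimension, that
a complete minimal submanifold with $\nu\geq m-2$ is a cylinder if it satisfies the
Omori-Yau maximum principle, and in particular if it is proper. Their subsequent papers
\cite{dksv2,dksv3} deal with the same bound on $\nu$ in the other space forms.

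We extend the theorem of \cite{dksv} to the largest possible range of $\nu$, and we
determine how far properness and completeness may fail. The failure is measured by the
\emph{limit set} $\Lim f$, the closed set of all limits in $\R^n$ of sequences $f(x_j)$
with $\{x_j\}$ divergent in $M^m$. It is empty exactly when $f$ is proper. The
$d$-dimensional Hausdorff measure is denoted by $\Ha^d$.

\begin{theorem}\label{main}
Let $f\colon M^m\to\R^n$ be a minimal isometric immersion of a complete manifold with
$\nu\geq m-3$ everywhere. Then $f$ is a $\nu_0$-cylinder in each of the following cases:
\begin{itemize}
\item[(i)] the Omori-Yau maximum principle holds on $M^m$;
\item[(ii)] $\Ha^{m-1}(\Lim f)=0$;
\item[(iii)] $\nu=m-3$ at some point.
\end{itemize}
\end{theorem}

Condition (i) means that every smooth function $\varphi$ with $\sup\varphi<\infty$ has a
maximizing sequence along which $\|\nabla\varphi\|\to0$ and $\limsup\Delta\varphi\leq0$.
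Proper minimal submanifolds have this property \cite[Example 1.14]{prs}.

When completeness is dropped, cones have to be admitted. We call $f$ \emph{cylindrical} if
a fixed $\nu_0$-dimensional linear subspace is tangent to $f$ at all points, and
\emph{conical} if $f-o$ is everywhere tangent to $f$ for some $o\in\R^n$.

\begin{theorem}\label{main2}
Let $f\colon M^m\to\R^n$ be a minimal isometric immersion, not necessarily complete, with
$\nu\geq m-3$ everywhere. If $\Ha^{m-2}(\Lim f)=0$, then $f$ is cylindrical or conical.
\end{theorem}

This applies to minimal varieties with singularities, for instance with isolated ones. No
bound on volume or curvature near the singular set is required.

\begin{corollary}\label{cor}
Let $X$ be the closure of a connected embedded minimal submanifold $M^m\subset\R^n$ with
$\nu\geq m-3$. If $\Ha^{m-2}(X\smallsetminus M^m)=0$, then $X$ is invariant under the
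translations along a $\nu_0$-dimensional subspace or under the dilations about a point.
\end{corollary}

All three numerical bounds are optimal.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] For $m\geq5$ there is a properly embedded minimal submanifold of dimension $m$
with $\nu\geq m-4$ that is neither cylindrical nor conical.
\item[(b)] Let $m\geq3$ and let $\omega$ be a gauge function with $\omega(r)=o(r^{m-1})$
as $r\to0$. There is a complete minimal embedding $f\colon M^m\to\R^{m+4}$ of rank two
that is not cylindrical, and whose limit set has Hausdorff dimension $m-1$ and zero
Hausdorff measure for the gauge $\omega$.
\item[(c)] For $m\geq3$ there is a minimal immersion $f\colon M^m\to\R^{m+1}$ of rank two,
neither cylindrical nor conical, whose limit set is a closed submanifold of dimension
$m-2$.
\end{itemize}
\end{theorem}

The examples in (a) and (c) come from constructions of Harvey and Lawson \cite{hl} and of
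Bryant \cite{br}; for other complete minimal submanifolds of rank four see \cite{dv}.
Complete noncylindrical examples of rank two were asked for in \cite{dksv}. The point of
(b) is that they can be embedded, with a limit set as small as Theorem \ref{main} allows.
They are built from the complete bounded Legendrian curves of Alarc\'on, Forstneri\v c and
L\'opez \cite{afl}. The passage from Legendrian curves to complete minimal surfaces in
spheres appears in \cite{afla}, and our way of keeping the limit set small follows
Mart\'in and Nadirashvili \cite{mn}.

Rank three turns out to be a matter of linear algebra, and given that, part (i) of Theorem
\ref{main} follows from \cite{dksv}. The real work is in part (ii). A set of dimension
between $m-2$ and $m-1$ is too large to be removed by the usual superharmonic barriers,
so we do not use a maximum principle at infinity. Instead, a gradient flow shows that the
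family of nullity lines of a complete noncylindrical example has infinite symplectic area
in a bounded region. A degree argument, in the spirit of Shiffman's extension theorem for
analytic sets \cite{sh}, shows that this area is finite if the limit set is small.

We leave two questions open. The examples of rank four have codimension at least two, and
we do not know whether Theorem \ref{main} holds under (i) or (ii) for hypersurfaces of
every rank. Nor do we know whether locally finite measure suffices in (ii).

\section{Preliminaries}

This section collects the facts on relative nullity and the earlier results that we use.
Throughout, $f\colon M^m\to\R^n$ is a minimal isometric immersion, hence real analytic,
with second fundamental form $\alpha$.

The set $U$ where $\nu=\nu_0$ is open and dense. On $U$ the kernels of $\alpha$ form a
totally geodesic distribution $\D$, and the tangent space of $f$ is constant along each
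leaf. A geodesic that starts tangent to $\D$ stays in its leaf for as long as it is
defined. Superscripts $v$ and $h$ indicate components in $\D$ and $\D^\perp$. The
\emph{splitting tensor} assigns to $T\in\D$ the endomorphism $C_TX=-\nabla^h_XT$ of
$\D^\perp$. For sections $S,T$ of $\D$ and $X,Y$ of $\D^\perp$ it satisfies
\begin{gather}
\nabla_SC_T=C_TC_S+C_{\nabla_ST},\label{C1}\\
(\nabla^h_XC_T)Y-(\nabla^h_YC_T)X=C_{\nabla^v_XT}Y-C_{\nabla^v_YT}X.\label{C2}
\end{gather}
We refer to \cite{dt} for these facts. We write $A_\xi$ for the restriction to $\D^\perp$
of the shape operator in the normal direction $\xi$.

\begin{proposition}\label{ode}
Let $x\in U$ and $T\in\D(x)$.
\begin{itemize}
\item[(i)] $A_\xi C_T^k$ is symmetric and traceless for all $\xi$ and all $k\geq0$.
\item[(ii)] If $1$ is an eigenvalue of $C_T$, then $M^m$ is not complete and
$f(x)+\tau f_*T\in\Lim f$ for some $\tau\in(0,1]$.
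\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma$ be the geodesic with $\gamma'(0)=T$ and put $C=C_{\gamma'}$. The constant
vector $\xi$ stays normal along $\gamma$. In a parallel frame, \eqref{C1} and the Codazzi
equation give $C'=C^2$ and $A_\xi'=A_\xi C$. Thus the $k$-th derivative of $A_\xi$ is
$k!A_\xi C^k$, which proves (i). Moreover $C(\tau)(I-\tau C_T)=C_T$, which in case (ii)
cannot hold for $\tau=1$. So $\gamma$ leaves every compact set as its parameter tends to
some $\tau\leq1$.
\end{proof}

An immersion is locally bi-Lipschitz, and projections do not increase Hausdorff measure.
This gives the following observation.

\begin{proposition}\label{null}
Let $N$ be a $d$-dimensional manifold, let $I$ be an open interval or a point, and let
$\Psi\colon N\times I\to\R^n$ be an immersion. If $\Ha^d(E)=0$, then
$\Psi(\{y\}\times I)\cap E=\emptyset$ for almost every $y\in N$.
\end{proposition}

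Suppose that a linear subspace $V$ is tangent to $f$ everywhere. Its vectors define
parallel vector fields in the kernel of $\alpha$. Hence $f$ is locally
$f_0\times\mathrm{id}_V$, where $f_0$ is the restriction of $f$ to a slice
$f^{-1}(y+V^\perp)$, and the splitting is global if $M^m$ is complete. By Eilenberg's
inequality \cite[2.10.25]{fe}, for $d\geq\dim V$ we have
\begin{equation}\label{slice}
\Ha^d(E)=0\ \Longrightarrow\ \Ha^{d-\dim V}(E\cap(y+V^\perp))=0
\ \text{ for almost every }y\in V.
\end{equation}

Next we state the two results that we borrow. The first is the lemma on harmonic functions
in \cite[Section 3]{dksv} together with the equations in its proof, with the sign of $u$
reversed. For hypersurfaces it goes back to \cite{hsv}.

\begin{proposition}\label{harm}
Let $f\colon M^3\to\R^n$ be minimal of rank two. Let $e$ be a local unit section of $\D$
and $J$ a rotation of $\D^\perp$ by a right angle. Then $C_e=vI+uJ$, and $w=v+iu$
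satisfies
\begin{equation}\label{w}
\Delta w=0,\qquad e(w)=w^2,\qquad dw(JX)=i\,dw(X)\ \text{ for }X\perp e.
\end{equation}
\end{proposition}

Let $\Db\subset\C$ be the open unit disc. A holomorphic curve $(z_1,z_2,y)$ in $\C^3$ is
\emph{Legendrian} if $dy=z_1dz_2$. The following is a case of \cite[Theorem 1.2]{afl}.

\begin{proposition}\label{leg}
A Legendrian curve defined near $\overline\Db$ is a uniform limit on $\overline\Db$ of
continuous maps whose restrictions to $\Db$ are complete holomorphic Legendrian
embeddings.
\end{proposition}

\section{The proofs}

A minimal immersion cannot have rank one, and for rank zero there is nothing to prove. So
we assume that the rank is two or three. For $x\in U$ set
$$
\Sp(x)=\{C_T:T\in\D(x)\},\qquad\K(x)=\{T\in\D(x):C_T=0\}.
$$

\begin{lemma}\label{alg}
In rank three $\Sp\subset\R I$. In rank two $\Sp\subset\spa\{I,J\}\cong\C$.
\end{lemma}

\begin{proof}
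No real polynomial $B$ in $C_T$ has rank one. Indeed, by Proposition \ref{ode}, each
$A_\xi B$ would be symmetric, traceless and of rank at most one, hence zero. The image of
$B$ would then lie in $\D\cap\D^\perp$.

In rank three, $C_T$ has a real eigenvalue $\lambda$. The rank of $C_T-\lambda I$ is not
one. It is not two either, since otherwise its adjugate would be a polynomial in $C_T$ of
rank one. Hence $C_T=\lambda I$. In rank two, choose $A_\xi\neq0$. Then
$C_T=A_\xi^{-1}(A_\xi C_T)$ is a product of two multiples of reflections.
\end{proof}

Let $W\subset U$ be a small connected open set on which $\dim\Sp$ is constant.

\begin{lemma}\label{cone}
\begin{itemize}
\item[(a)] If $\dim\Sp\leq1$ on $W$, then $f_*\K$ is a constant subspace $V$ on $W$, and
$V$ is tangent to $f$ on all of $M^m$.
\item[(b)] If $\Sp=\R I$ on $W$, then $f$ is conical.
\item[(c)] If $\dim\Sp=2$ on $W$ and $\Ha^{m-2}(\Lim f)=0$, then $f$ is conical.
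\end{itemize}
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_k$ be a frame of $\K$ on $W$. In cases (b) and (c), also choose a section
$T_0$ of $\D$ with $C_{T_0}=-I$. For a section $T$ with $C_T=-\lambda I$, where $\lambda$
is constant, put $a_T(X)=C_{\nabla^v_XT}\in\Sp$. By \eqref{C1} and \eqref{C2},
\begin{equation}\label{aT}
\lambda S-\nabla_ST\in\K,\qquad\lambda X-\nabla_XT=-\nabla^v_XT,\qquad a_T(X)Y=a_T(Y)X
\end{equation}
for $S\in\D$ and $X,Y\in\D^\perp$. So if $a_T=0$, the differential of $\lambda f-f_*T$
takes values in $f_*\K$. Therefore $V=f_*\K$ is constant if $a_{T_1},\dots,a_{T_k}$ vanish
on $W$. If $a_{T_0}$ vanishes too, then $f-f_*T_0$ stays in an affine subspace $o+V$, and
$f-o$ is tangent. Both tangency properties extend to $M^m$ by analyticity.

If $\dim\Sp=1$, then $\Sp$ is spanned by an invertible map $C$, by Lemma \ref{alg}.
Writing $a_T(X)=b(X)C$, we get $b(X)Y=b(Y)X$, and so $b=0$. This proves (a) and (b).

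In case (c) the rank is two and $k=m-4$. Put $T^s=T_0+\sum s_jT_j$ for $s\in\R^{m-4}$. If
$f$ is not conical, then $a_{T^{s_0}}\neq0$ at $x_0$ for some $x_0\in W$ and some $s_0$. By
\eqref{aT} this map from $\D^\perp$ to $\C$ is complex linear, hence bijective. Take a small
surface $\Sigma$ through $x_0$ tangent to $\D^\perp(x_0)$ and a small neighborhood $B$ of
$s_0$, and define
$$
\Psi(x,s,\tau)=f(x)-\tau f_*T^s(x)\qquad\text{on }\Sigma\times B\times(0,1].
$$
By \eqref{aT} and the bijectivity just noted, $\Psi(\cdot,\cdot,1)$ is an immersion. The
map $\Psi$ is an immersion for $0<\tau<1$: its derivatives in $s$ and $\tau$ are
independent vectors of $f_*\D$, and its derivative along $Z\in T\Sigma$ is
$(1-\tau)f_*Z^h$ modulo $f_*\D$. By Proposition \ref{null}, some segment
$\Psi(x,s,(0,1])$ misses $\Lim f$. Since $C_{-T^s}=I$, this contradicts Proposition
\ref{ode}.
\end{proof}

We now turn to a minimal immersion $f\colon M^3\to\R^n$ of rank two. The next lemma is
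proved in \cite{dksv} for complete manifolds. We need a local argument.

\begin{lemma}\label{ext}
The line field $\D$ extends smoothly to $M^3$.
\end{lemma}

\begin{proof}
Near a point of $\mathcal A=M^3\smallsetminus U$, write the submanifold as the graph of a
map $\psi$ over a ball $B_r$ in the tangent space. Choose $r$ so that $\psi$ extends
holomorphically to the complex ball of radius $2r$. Then $\mathcal A=\{D^2\psi=0\}$ is an
analytic set. It contains no surface, since along a surface in $\mathcal A$ the map $\psi$
would have the Cauchy data of an affine map, and would therefore be affine. So
$\mathcal A$ has dimension at most one.

Let $y\in B_r\smallsetminus\mathcal A$, and let $b$ be the projection of $f_*e$ to $\R^3$,
defined near $y$. The tangent space is constant along leaves, so
$D\psi(y+tb(y))=D\psi(y)$ for small real $t$, and hence for all complex $t$ with $|t|<r$.
Differentiation in $y$ gives
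$$
D^2\psi(y+tb)\circ(I+tDb)=D^2\psi(y).
$$
The map $Db$ is conjugate to $\nabla e$, so $-w$ is one of its eigenvalues. If $|w|>1/r$,
then taking $t=1/w$ shows that a corresponding eigenvector lies in the complexified kernel
$\C b$ of $D^2\psi(y)$. This is impossible because $Db(b)=0$. Hence $|w|\leq1/r$.

On a smaller ball, $e\otimes e$ thus has bounded derivative outside $\mathcal A$. Almost
all lines in any given direction miss $\mathcal A$, so $e\otimes e$ has a Lipschitz
extension. We may then choose a Lipschitz unit field $e$ on the ball and put
$JX=e\times X$. The bounded harmonic function $w$ extends harmonically across the polar
set $\mathcal A$. Finally, the equation
$$
\nabla_Xe=-v(X-\<X,e\>e)-u\,e\times X
$$
shows inductively that $e$ is of class $C^k$ for all $k$.
\end{proof}

A finite covering affects neither completeness nor the limit set. So we may assume that
$e$, $J$ and $w$ are defined on all of $M^3$, where \eqref{w} holds by continuity. The
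integral curves of $e$ are mapped to straight lines.

\begin{lemma}\label{sign}
Assume that $u\not\equiv0$, and that $M^3$ is complete or $\Ha^1(\Lim f)=0$. Then $u$ has
no zeros.
\end{lemma}

\begin{proof}
Otherwise the harmonic function $u$ changes sign, so its zero set contains a surface. By
uniqueness in the Cauchy problem, $\nabla u\neq0$ at some point of this surface. Let $c$ be
a short integral curve of $J(\nabla u)^h$ through that point. Along $c$ we have $u=0$, so
\eqref{w} gives $e(u)=0$ and $(v\circ c)'=-\|\nabla u\|^2\neq0$. Passing to a subarc, we
may assume that $v\neq0$ on $c$. Set
$$
\Psi(s,\tau)=\Big(f+\frac\tau vf_*e\Big)(c(s)),\qquad0<\tau\leq1.
$$
Since $e(w)=w^2$, the integral curve of $e$ from $c(s)$ is not defined at time
$1/v(c(s))$. Hence $M^3$ is not complete, and every segment $\Psi(s,(0,1])$ meets
$\Lim f$. On the other hand,
$$
\Psi_s=(1-\tau)f_*c'+\tau(1/v)'f_*e,\qquad\Psi_\tau=f_*e/v.
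$$
So $\Psi$ is an immersion for $\tau<1$, and so is the curve $\Psi(\cdot,1)$. Proposition
\ref{null} gives $\Ha^1(\Lim f)>0$, a contradiction.
\end{proof}

When $u$ has no zeros, we choose the sign of $J$ so that $u>0$, and put
$$
\zeta=-1/w,\qquad\rho=\Im\zeta>0.
$$
Then $e(\zeta)=1$. In particular, $\rho$ is constant along the integral curves of $e$.

\begin{lemma}\label{small}
If $\Ha^1(\Lim f)=0$, then $u\equiv0$.
\end{lemma}

\begin{proof}
Suppose not, so that $u>0$. If a surface $\Sigma$ is transversal to $e$, then
$f+tf_*e$ is an immersion of $\Sigma\times\R$, because $1-tw\neq0$. By Proposition
\ref{null}, almost all of these lines miss $\Lim f$. Hence the complete integral curves of
$e$ fill a dense subset of $M^3$.

We claim that $\varphi=|w|^2$ is bounded on the preimage of every ball. If not, there are
points $x_j$ on complete integral curves with $\zeta(x_j)\to0$, $f(x_j)\to y$ and
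$f_*e(x_j)\to a$. Choose $t$ with $y+ta\notin\Lim f$. The points obtained by moving $x_j$
along $e$ for time $t$ accumulate at a point of $M^3$. There $\rho=0$, which is absurd.

Fix $R>0$ and let $K$ be the supremum of $\varphi$ on $\{\|f\|<R\}$. By \eqref{w} we have
$\Delta\varphi\geq2|e(w)|^2=2\varphi^2$. From $\Delta\|f-y\|^2=6$ it follows that
$\|f-y\|^{-1}$ is superharmonic for every $y\in\R^n$, and that
$$
\beta=\frac{12R^2}{(R^2-\|f\|^2)^2}\qquad\text{satisfies}\qquad\Delta\beta\leq2\beta^2
\quad\text{on }\{\|f\|<R\}.
$$
Suppose that $\varphi>\beta$ at a point $x_0$ of this set. We may take
$f(x_0)\notin\Lim f$. Cover $\Lim f\cap\overline B_R$ by finitely many open balls with
centers $y_i\in\Lim f$ and radii $r_i$, where $\sum r_i$ is so small that
$$
\Xi=\varphi-\beta-K\sum_i\frac{r_i}{\|f-y_i\|}
$$
is positive at $x_0$. The set $\{\Xi\geq\Xi(x_0)\}$ is mapped into a compact subset of
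$B_R$ that misses these balls, so it is compact. At a maximum point of $\Xi$ we get
$0\geq\Delta\Xi\geq2\varphi^2-2\beta^2>0$. Hence $\varphi\leq\beta$. Letting $R\to\infty$
gives $w=0$, a contradiction.
\end{proof}

In the next three lemmas, $M^3$ is complete and $u>0$. The surface $L=\{\Re\zeta=0\}$ is
closed in $M^3$, and the flow of $e$ identifies $M^3$ with $L\times\R$. Thus
$$
f(p,t)=\phi(p)+tg(p),\qquad\text{where }\phi=f|_L\text{ and }g=f_*e|_L.
$$
We transfer $J$ to $TL$ by the isomorphism $Z\mapsto Z^h$. Since $w=i/\rho$ on $L$,
\begin{equation}\label{gJ}
f_*Z^h=\rho\,g_*JZ\qquad\text{for }Z\in TL.
\end{equation}
So $g\colon L\to\Sf^{n-1}$ is a conformal immersion. From now on, norms, gradients,
Laplacians and the area form $dA$ on $L$ refer to the metric induced by $g$, and
$*\theta=-\theta\circ J$ for a one-form $\theta$. The following equations express $f$ as a
twisted cone in the sense of \cite{br}.

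\begin{lemma}\label{tw}
We have $d\phi=g*d\rho-\rho*dg$ and $\Delta\rho=-2\rho$.
\end{lemma}

\begin{proof}
By \eqref{gJ}, $d\phi=\theta g-\rho*dg$ for some one-form $\theta$. Write
$\Delta g=-2g+H$, with $H$ normal to $g$ in the sphere. Exterior differentiation gives
$$
0=(d\theta+2\rho\,dA)\,g+(*d\rho-\theta)\wedge dg-\rho H\,dA.
$$
The three terms are mutually orthogonal. Hence $\theta=*d\rho$ and
$d\theta=-2\rho\,dA$.
\end{proof}

\begin{lemma}\label{infinite}
There is a ball $B\subset\R^n$ such that $\int_{\phi^{-1}(B)}\rho\,dA=\infty$.
\end{lemma}

\begin{proof}
After a translation and a dilation, $\phi=0$ and $\rho<1/10$ at some point. Put
$q=1-\|\phi\|^2$, and consider the nonempty open set $D=\{\rho<q/10\}\subset L$ and the
function $\Theta=\log(\rho/q)$ on it. We show that $\int_D\rho\,dA=\infty$.

Lemma \ref{tw} gives $d*d\phi=2\,d\rho\wedge dg$, and therefore
$$
\|d\phi\|^2=\|\nabla\rho\|^2+2\rho^2,\qquad
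\|\Delta\phi\|=2\|\nabla\rho\|\leq\frac{\|d\phi\|^2}{\rho},\qquad
\Delta\log\rho=-\frac{\|d\phi\|^2}{\rho^2}.
$$
Since $\|\phi\|<1$ on $D$, we obtain
\begin{equation}\label{super}
\Delta\Theta\leq-\frac{\|d\phi\|^2}{\rho^2}
\Big(1-\frac{2\rho^2}{q}-\frac{2\rho}{q}-\frac{4\rho^2}{q^2}\Big)<0.
\end{equation}

Let $X=-\nabla\Theta$ and $Y=JX$. We have $d\rho=\rho\,d\Theta+(\rho/q)\,dq$, and the last
term, evaluated on a vector $Z$, has absolute value at most $\|\phi_*Z\|/5$. Since
$d\Theta(Y)=0$, Lemma \ref{tw} yields
\begin{align*}
\|\phi_*X\|&\leq\rho\|X\|+|d\rho(Y)|\leq\rho\|X\|+\tfrac15\|\phi_*Y\|,\\
\|\phi_*Y\|&\leq\rho\|X\|+|d\rho(X)|\leq\rho\|X\|+\rho\|X\|^2+\tfrac15\|\phi_*X\|.
\end{align*}
Adding these inequalities, we find
\begin{equation}\label{speed}
\|\phi_*X\|\leq3\rho\,(1+\|X\|^2).
\end{equation}

By \eqref{super}, $\Theta$ has a regular point. Take a short arc $I$ of the level curve
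through it, and let $\gamma_s\colon[0,T_s)\to D$ be the maximal trajectory of $X$ starting
at $s\in I$. The map $(s,\tau)\mapsto\gamma_s(\tau)$ is injective, because $\Theta$ is
strictly decreasing along these trajectories. Its Jacobian $j(s,\tau)$ is positive, and it
increases with $\tau$ because $\operatorname{div}X>0$. Hence
$$
\int_Ij(s,0)\int_0^{T_s}\rho(\gamma_s(\tau))\,d\tau\,ds\leq\int_D\rho\,dA.
$$
Suppose that the right side is finite. Then $\int\rho\,d\tau<\infty$ along some trajectory
$\gamma=\gamma_s$. Since $\rho\leq e^\Theta$ and $(\Theta\circ\gamma)'=-\|X\|^2$, we also
have $\int\rho\|X\|^2d\tau\leq1/10$. By \eqref{speed}, $\gamma$ has finite length in $M^3$,
so it converges to a point $p\in L$. There
$0<\rho(p)\leq e^{\Theta(\gamma(0))}q(p)$, so $p\in D$. But then $T_s=\infty$, and
$\rho(p)>0$ forces $\int\rho\,d\tau=\infty$, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
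If $\Ha^2(\Lim f)=0$, then $\int_{\phi^{-1}(B)}\rho\,dA<\infty$ for every ball $B$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the manifold of oriented lines in $\R^n$. Define
$\ell\colon L\to\mathcal G$ by $\ell(p)=\phi(p)+\R g(p)$, and let
$\Lambda\subset\mathcal G$ be the limit set of $\ell$. Each line in $\Lambda$ is contained
in $\Lim f$. The lines that meet $\overline B$ form a compact set. So it suffices to show
that $\rho\,dA$ has finite integral over the preimage of some neighborhood of each
$\ell_0\in\Lambda$.

Take the direction of $\ell_0$ as the $n$-th coordinate axis. The lines
$\{(x+sb,s):s\in\R\}$, with $x,b\in\R^{n-1}$, give a chart of $\mathcal G$. Put
$\pi_i(x,b)=(x_i,b_i)$. Let $K_0$ be the intersection of $\Lambda$ with a compact
neighborhood of $\ell_0$ in this chart. The projection of $\Lim f$ to the $(i,n)$
coordinate plane has zero area. By Fubini's theorem, the compact set
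$$
Z_s=\{x_i+sb_i:(x,b)\in K_0\}
$$
has zero length for almost every $s$. Choosing two such values, we see that a linear
isomorphism carries $\pi_i(K_0)$ into $Z_s\times Z_{s'}$. Hence $\pi_i(K_0)$ has zero area,
is totally disconnected, and has connected dense complement. The same is true of its
closed subsets.

In particular, $K_0$ is totally disconnected, so $\ell_0$ lies in a compact set
$K\subset K_0$ that is open in $\Lambda$. Take a smooth function $\chi$ with compact
support in the chart, equal to $1$ near $K$ and to $0$ near $\Lambda\smallsetminus K$. For
a regular value $c\in(0,1)$ of $\chi\circ\ell$, the surface $L'=\{\chi\circ\ell\geq c\}$ has
compact boundary, and the limit set of $\ell|_{L'}$ is $K$.

Regard $x$ and $b$ as maps on $L'$. If $P$ denotes projection onto $\R^{n-1}$ along $g$,
then
$$
db=P\,dg/g_n,\qquad dx=P\,d\phi-\phi_n\,db=-\rho g_n*db-\phi_n\,db.
$$
Since $P$ does not shorten vectors orthogonal to $g$, and $0<g_n\leq1$, it follows that
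\begin{equation}\label{jac}
dx_i\wedge db_i=\rho g_n\|\nabla b_i\|^2dA\geq0,\qquad
\sum_idx_i\wedge db_i\geq2\rho\,dA.
\end{equation}

Attach a disc to each of the finitely many boundary curves of $L'$, and extend
$\pi_i\circ\ell$ smoothly over these discs. We obtain a bounded map from an oriented
surface without boundary to $\R^2$, which is proper over the connected open set
$\R^2\smallsetminus\pi_i(K)$. Its degree over that set is constant, hence zero. By
\eqref{jac}, all preimages in $L'$ of a regular value count positively. So almost every
point of $\R^2$ has at most as many preimages in $L'$ as in the discs. The area formula
gives $\int_{L'}dx_i\wedge db_i<\infty$, and \eqref{jac} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By completeness and Proposition \ref{ode}, $I\notin\Sp$ on $U$. In rank three, Lemma
\ref{alg} gives $\Sp=0$, and $f$ is a $\nu_0$-cylinder by Lemma \ref{cone}(a). This proves
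(iii). In rank two, (i) is \cite[Theorem 1]{dksv}.

It remains to prove (ii) in rank two. Here $\dim\Sp\leq1$. Suppose that $f$ is not
cylindrical, so that $\dim\Sp=1$ on $W$. By Lemma \ref{cone}(a),
$f=f_0\times\mathrm{id}_{\R^{m-3}}$, where $f_0$ is a complete minimal immersion of
dimension three and rank two with $u\not\equiv0$. By \eqref{slice}, $\Ha^2(\Lim f_0)=0$.
Lemma \ref{sign} allows us to assume $u>0$, and then Lemmas \ref{infinite} and
\ref{finite} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{alg} and \ref{cone}, after shrinking $W$ only one case has to be excluded:
the rank is two, $\dim\Sp=1$ and $I\notin\Sp$ on $W$. In that case $V=f_*\K$ has dimension
$m-3$. By \eqref{slice}, there is $y\in V$ such that the slice $f^{-1}(y+V^\perp)$ meets
$W$ and $\Ha^1(\Lim f\cap(y+V^\perp))=0$. Let $f_0$ be the restriction of $f$ to a
component of this slice that meets $W$. Then $f_0$ is minimal of dimension three and rank
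two, with $\Ha^1(\Lim f_0)=0$ and $u\not\equiv0$. This contradicts Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The limit set of the inclusion is $X\smallsetminus M^m$, so Theorem \ref{main2} applies.
Let $\varphi_t$ be a one-parameter group of translations or dilations whose generator is
tangent to $M^m$. If $N$ is a hypersurface of $M^m$ transversal to the generator, then
$(y,t)\mapsto\varphi_t(y)$ is an immersion of $N\times\R$. By Proposition \ref{null},
almost all of these orbits miss $X\smallsetminus M^m$, and therefore remain in $M^m$. Hence
$X$ is the closure of a union of orbits.
\end{proof}

\section{The examples}

We use Bryant's twisted cones \cite{br} in the following form.

\begin{lemma}\label{twisted}
Let $g\colon L\to\Sf^{n-1}$ be a conformal minimal immersion of a Riemann surface that is
not totally geodesic. Suppose that $\phi\colon L\to\R^n$ and $\zeta_0\colon L\to\C$ satisfy
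$\phi_*Z\equiv g_*(\zeta_0Z)$ modulo $g$, and that $\Im\zeta_0\not\equiv0$. Then
$f(p,t)=\phi(p)+tg(p)$ is a minimal immersion of rank two wherever
$\zeta=t+\zeta_0\neq0$, and its metric is bounded below by $|\zeta|^2\<dg,dg\>$. No product
$f\times\mathrm{id}_{\R^k}$, $k\geq0$, is cylindrical or conical.
\end{lemma}

\begin{proof}
We have $f_*\partial_t=g$, and each $Z\in TL$ has a lift $\hat Z$ with
$f_*\hat Z=g_*(\zeta Z)$. So $f$ has the same normal spaces as $g$ has in the sphere, and
$$
\alpha_f(\partial_t,\cdot)=0,\qquad\alpha_f(\hat Z_1,\hat Z_2)=\alpha_g(\zeta Z_1,Z_2).
$$
This form is traceless. Moreover $C_{\partial_t}=-1/\zeta$. Cylindrical immersions have
$\Sp=0$ and conical ones have $I\in\Sp$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a) and (c)]
It suffices to treat the least value of $m$ and then take products with a Euclidean factor.

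(a) Let $\psi\colon\C\to\C\times\R^3=\R^5$ be the graph of the standard parametrization of
Enneper's surface. It is a properly embedded minimal surface contained in no hyperplane.
Its normal bundle
$$
M^5=\{(\psi(p),\xi):\xi\perp\psi_*T_p\C\}\subset\R^{10}
$$
is properly embedded, and it is minimal by \cite[Theorem III.3.11]{hl}. The tangent space
of $M^5$ consists of the vectors $(\psi_*Z,\eta-\psi_*A_\xi Z)$, with $\eta$ normal to
$\psi$. It depends only on $p$ and on the traceless operator $A_\xi$, so the rank is at
most four. If a vector $(a,b)$ is everywhere tangent to $M^5$, then taking $\xi=0$ shows
that $a$ is everywhere tangent to $\psi$ and that $b$ is everywhere normal to it. Hence
$a=b=0$, and $M^5$ is not cylindrical. It is not conical by Proposition \ref{ode}(ii).

(c) For $(x,y)\in(\R/2\pi\mathbb Z)\times\R$, put
$$
g=\tfrac1{\sqrt2}(e^{ix},e^{iy}),\qquad\phi=\tfrac1{\sqrt2}(-iy,\,ie^{iy}\sin x).
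$$
Then $\phi_x=(\cos x)g_y$ and $\phi_y=-(\cos x)g_x-(\sin x)g$, so Lemma \ref{twisted}
applies with $\zeta_0=i\cos x$. The map $\phi+tg$ into $\C^2$ is proper. Its restriction to
the complement of the two curves $\{t=\cos x=0\}$ has as limit set the two disjoint
helices $(-iy,\pm ie^{iy})/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
\emph{A Legendrian disc with small boundary.} We choose inductively Legendrian immersions
$\Gamma_j$ defined near $\overline\Db$, and radii $r_j\in[1-1/j,1)$, such that the distance
induced by $\Gamma_j$ from $0$ to $\{|p|=r_j\}$ exceeds $j$. Start with
$\Gamma_1(p)=(4p,0,0)$ and $r_1=1/2$. Given $\Gamma_j$, let $c_j\geq1$ be a Lipschitz
constant for it. Choose $0<\delta_j\leq\delta_{j-1}/2$, where $\delta_0=1$, such that
\begin{equation}\label{delta}
c_j\delta_j^{1/j}\leq1,\qquad c_j\delta_j^{1-m}\omega(\delta_j)\leq1/j,
\end{equation}
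and such that every holomorphic map within $\delta_j$ of $\Gamma_j$ on $\Db$ is an
immersion on $\{|p|\leq r_j\}$ with the same distance property. Proposition \ref{leg} gives
a complete curve $\tilde\Gamma$ within $\delta_j/4$ of $\Gamma_j$. Choose $r_{j+1}$ for
$\tilde\Gamma$, and set $\Gamma_{j+1}(p)=\tilde\Gamma(sp)$ with $s<1$ so close to $1$ that
the distance property persists and $\|\Gamma_{j+1}-\Gamma_j\|<\delta_j/2$.

The limit $\Gamma=(z_1,z_2,y)$ is continuous on $\overline\Db$, lies within $\delta_j$ of
$\Gamma_j$, and is a complete Legendrian immersion of $\Db$. Give $\overline\Db$ the
distance
$$
d(p,q)=|p-q|+\|\Gamma(p)-\Gamma(q)\|.
$$
Dividing $\partial\Db$ into arcs of length at most $\delta_j/c_j$, we see that
\begin{equation}\label{cover}
\partial\Db\text{ is covered by at most }8c_j/\delta_j\text{ sets of $d$-diameter at most }
4\delta_j.
\end{equation}

Since $z_1$ is bounded, $(z_1,z_2)$ is itself a complete immersion. Being bounded, it
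cannot lie in a complex line. Choose a polynomial $z_3$ such that $1,z_1,z_2,z_3$ are
linearly independent. Choose primitives $y_{ij}$ of $z_jdz_i$ with $y_{21}=y$ and
$y_{ij}+y_{ji}=z_iz_j$. The functions $y_{3j}$ have bounded derivatives, so all the
$y_{ij}$ extend to $d$-Lipschitz functions on $\overline\Db$. Keeping $d$ fixed, replace
$z_i$ and $y_{ij}$ by $\epsilon z_i$ and $\epsilon^2y_{ij}$, with $\epsilon>0$ small.
\smallskip

\emph{A minimal surface in $\Sf^6$.} This step is the twistor construction, which goes back
to Calabi \cite{ca}. Extend the inner product of $\R^7$ bilinearly to $\C^7$. Take a real
unit vector $\varepsilon_0$, and vectors $\varepsilon_1,\varepsilon_2,\varepsilon_3$
orthogonal to it with $\<\varepsilon_i,\varepsilon_j\>=0$ and
$\<\varepsilon_i,\bar\varepsilon_j\>=\delta_{ij}$. The holomorphic maps
$$
F_i=\varepsilon_i+z_i\varepsilon_0-\sum_jy_{ij}\bar\varepsilon_j,\qquad
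G=\varepsilon_0-\sum_jz_j\bar\varepsilon_j
$$
satisfy
$$
\<F_i,F_j\>=\<F_i,G\>=0,\qquad\<G,G\>=1,\qquad dF_i=G\,dz_i.
$$
As $\epsilon$ is small, the real linear map $x\mapsto(\<x,F_i\>)_i$ from $\R^7$ to $\C^3$
is onto at each point of $\overline\Db$, and its kernel is spanned by a unit vector $g$
close to $\varepsilon_0$. Put $Q=\spa\{F_1,F_2,F_3\}$. Then $Q^\perp=Q\oplus\C g$ contains
$G$, so $\<g,G\>^2=1$, and hence $\<g,G\>=1$. It follows that
\begin{equation}\label{dg}
\<dg,F_i\>=-dz_i.
\end{equation}
Thus $\bar\partial g$ is orthogonal to $Q$ and to $g$. It therefore lies in the isotropic
space $Q$, and $g$ is conformal. Differentiating \eqref{dg}, we see that the Laplacian of
$g$ is a real vector orthogonal to $Q$, hence a multiple of $g$. So $g$ is minimal. By
\eqref{dg} it is a complete immersion. Since it stays near $\varepsilon_0$, it is not
totally geodesic.
\smallskip

\emph{A family of complete immersions.} Let $\mathcal B$ be the space of quadruples
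$h=(\sigma,h_1,h_2,h_3)$ of holomorphic functions on $\Db$ such that $\sigma'$ is bounded
and $dh_i=\sigma\,dz_i$. It is a Banach space for the norm
$|\sigma(0)|+\sup|\sigma'|+\sum|h_i(0)|$. Since $(h_i-\sigma z_i)'=-\sigma'z_i$, the $h_i$
are $d$-Lipschitz on $\overline\Db$, and in the uniform norm they depend continuously on
$h$. For $p\in\overline\Db$ consider the line
$$
\ell_h(p)=\{x\in\R^7:\<x,F_i(p)\>=h_i(p),\ i=1,2,3\}=\phi_h(p)+\R g(p),
$$
where $\phi_h(p)\perp\varepsilon_0$. Differentiating and using \eqref{dg}, we get
$$
(\phi_h)_*Z\equiv g_*(\zeta_0Z)\ \text{ modulo }g,\qquad\zeta_0=\<\phi_h,G\>-\sigma.
$$
For $h=-\sqrt{-1}\,(1,z_1,z_2,z_3)$ we have $\phi_h=O(\epsilon)$. So $\Im\zeta_0>1/2$ on
$\Db$ for all $h$ in a nonempty open set $\mathcal O\subset\mathcal B$.

For $h\in\mathcal O$, Lemma \ref{twisted} shows that $f_h=\phi_h+tg$ is a noncylindrical
minimal immersion of $\Db\times\R$ of rank two. A curve of finite length projects to a
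curve of finite length for $g$, which stays in a compact subset of $\Db$. Also $t$ is
bounded on it, because $f_h$ and $\phi_h$ are. Hence $f_h$ is complete. Its limit set is
the union of the lines $\ell_h(q)$ with $q\in\partial\Db$.

The limit set of $f_h\times\mathrm{id}_{\R^{m-3}}$ is thus a locally Lipschitz image of
$(\partial\Db,d)\times\R^{m-2}$. By \eqref{cover}, each bounded part of it is covered by
$O(c_j\delta_j^{1-m})$ sets of diameter at most $\delta_j$. By \eqref{delta}, it has zero
measure for the gauge $\omega$ and dimension at most $m-1$. The dimension equals $m-1$ by
Theorem \ref{main}(ii).
\smallskip

\emph{General position.} It remains to find $h\in\mathcal O$ such that
$\ell_h(p)\cap\ell_h(q)=\emptyset$ whenever $p\in\Db$, $q\in\overline\Db$ and $p\neq q$.
Then $f_h$ is injective and misses its own limit set, so it is an embedding. The two lines
meet if and only if
\begin{equation}\label{meet}
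h_i(q)-\<\phi_h(p),F_i(q)\>=t\<g(p),F_i(q)\>,\qquad i=1,2,3,
\end{equation}
for some $t\in\R$. The left side defines a bounded real linear map
$R_{p,q}\colon\mathcal B\to\C^3$.

We claim that $R_{p,q}$ is onto. Take a polynomial $\sigma$ with $\sigma(q)=0$, and choose
the primitives so that $h_i(p)=0$. Then $R_{p,q}h$ has components
$$
h_i(q)=-\int_p^q(z_i-z_i(p))\,d\sigma,
$$
where we integrate along the segment. If these vectors did not fill $\C^3$, a nontrivial
linear combination of the functions $z_i-z_i(p)$ would be orthogonal to all polynomials on
the segment. It would then vanish identically, contrary to the choice of $z_3$.

Given such a pair, choose a six-dimensional real subspace $\mathcal E\subset\mathcal B$ and
a compact neighborhood $N$ of the pair such that $R_{p,q}|_{\mathcal E}$ is invertible on
$N$. For $k\in\mathbb N$, let $\mathcal Z$ be the closed set of those $h$ that satisfy
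\eqref{meet} for some $(p,q,t)\in N\times[-k,k]$. The intersection of $\mathcal Z$ with any
translate of $\mathcal E$ is a Lipschitz image of $N\times[-k,k]$, where $N$ carries the
distance induced by $d$. Now $d$ is locally equivalent to the Euclidean distance on $\Db$.
By \eqref{delta} and \eqref{cover}, $N\times[-k,k]$ therefore has Hausdorff dimension at
most five. So $\mathcal Z$ has empty interior. Countably many sets $N$ cover all the pairs,
and Baire's theorem provides the required $h\in\mathcal O$.
\end{proof}

\end{document}
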